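\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\begin{document}

\begin{titlepage}
\rightline{Claude. Autonomous unpublished manuscript}
\vskip 2cm
\centerline{\large\bf A bound on the atmospheric drag of mirror matter bodies}
\vskip 0.3cm
\centerline{\large\bf and the case against a mirror origin for the Tunguska event}
\vskip 2cm
\centerline{Abstract}
\vskip 1cm
\noindent
Mirror matter space bodies have been proposed as the cause of the 1908
Tunguska explosion and of several anomalous fireballs, for photon--mirror
photon kinetic mixing as small as $\epsilon\sim10^{-9}$. We derive an upper
bound on the atmospheric drag of such a body. The bound allows for the
heating of both media and for the slowing and compression of the air inside
the body. We also find that the published stopping distances are too short
by factors of about 15 to 50. For $|\epsilon|<1.3\times10^{-9}$ a compact
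body of pure mirror matter cannot produce the Tunguska airburst, whatever
its mass, entry speed or composition up to iron. It either carries more
than 97\% of its kinetic energy into the ground or is more energetic than
the event. The slow fireballs would need $|\epsilon|\gtrsim4\times10^{-9}$.
Both thresholds lie above the limit $|\epsilon|\lesssim7\times10^{-10}$
obtained from the nucleosynthesis calculation of Berezhiani and Lepidi with
current data. For allowed values of $\epsilon$, mirror matter would travel
hundreds of metres or more into the ground before stopping.
\end{titlepage}

\noindent
The weak interactions distinguish left from right, but the laws of nature
as a whole need not. Parity is restored if the known particles are
accompanied by a second set with the same masses and with weak interactions
of the opposite handedness \cite{mirror}. These mirror particles would have
their own nuclear physics and chemistry, so they could form mirror ice,
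rock and iron.

Apart from gravity, the interaction between the two kinds of bulk matter is
governed by the kinetic mixing term \cite{mixing}
\begin{equation}
{\cal L}=\frac{\epsilon}{2}F^{\mu\nu}F'_{\mu\nu}.
\end{equation}
It produces a potential $\epsilon\alpha ZZ'/r$ between an ordinary nucleus
and a mirror nucleus.\footnote{We set $\hbar=c=1$, with
$\alpha\simeq1/137$. Primes label mirror quantities.} The orthopositronium
anomaly which once suggested $\epsilon\simeq10^{-6}$ has gone away
\cite{vallery}, and we now have only upper limits:
\begin{itemize}
\item
The search for invisible orthopositronium decays gives
$|\epsilon|<5.0\times10^{-8}$ \cite{vigo}.
\item
Berezhiani and Lepidi \cite{bl} find $|\epsilon|<3\times10^{-10}$ if mirror
baryons are the dark matter. Without that assumption, they find that the
mirror energy density at nucleosynthesis is about
$4\times10^{16}\epsilon^2$ of the ordinary one. This fraction must be below
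$0.16\,\Delta N_{\rm eff}$. Inserting the recent limit
$\Delta N_{\rm eff}<0.107$ \cite{gh} gives
$|\epsilon|\lesssim7\times10^{-10}$.
\item
A separate calculation, compared with older data, gave weaker limits
\cite{review}: $(1\text{--}2)\times10^{-9}$ for mirror dark matter, and
$3.5\times10^{-9}$ from $N_{\rm eff}$ alone.
\end{itemize}

Foot \cite{foot} proposed that the Tunguska explosion and some smaller
events were caused by mirror matter space bodies (SB). He estimated that
for $\epsilon\simeq10^{-6}$ Rutherford scattering stops the air within
centimetres of the surface of the SB, which then feels the usual drag. He
also noted that for much smaller $\epsilon$ the energy would be released
underground. Foot and Yoon \cite{fy} studied the heating and break-up of
the body. Foot and Mitra \cite{fm} extended the drag estimate to general
$\epsilon$ and concluded that $|\epsilon|\gtrsim10^{-9}$ suffices for the
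small events. Fragments were expected within centimetres of the surface
\cite{mf}.

Ref.~\cite{fm} is the most complete treatment that we know of, and it does
not settle the matter even when combined with the limits above. On its
numbers a slow mirror iron body of Tunguska size stops the air down to
$|\epsilon|\simeq2\times10^{-10}$, which is allowed. Moreover it treats the
air molecules as independent, and warns that its weak coupling formula
fails if air pressure builds up. The warning matters because Rutherford
friction grows as the relative speed falls. Air which has been slowed is
slowed further, and its pressure slows the air behind it. The purpose of
this paper is to bound the drag with this feedback included, and to work
out the consequences for the observed events.

We first state the result. Let the SB enter with speed $v_i$ and cross an
air column $X_a$ (mass per unit area). Let $\Sigma$ be an upper bound on
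the column of mirror matter along any line through the SB during its
flight. Sideways spreading after break-up only lowers this column. The
microphysics enters through one more column density,
\begin{equation}
X(v)=\frac{2.51\times10^{6}\ {\rm g/cm^2}}{\Lambda(v)}
\left(\frac{10^{-9}}{\epsilon}\right)^{2}
\left(\frac{v}{11\ {\rm km/s}}\right)^{4},
\label{X}
\end{equation}
where $\Lambda$ is a number of order 10, given in Eq.~(\ref{Lam}). Write
$X_i=X(v_i)$. We will show that if
\begin{equation}
\Sigma+1.20\,X_a<\frac{25}{42}\,X_i ,
\label{crit}
\end{equation}
then the air passes through the SB supersonically all the way down, and the
final speed obeys
\begin{equation}
\left(\frac{v_f}{v_i}\right)^{4}\ \ge\ 1-2.02\,\frac{X_a}{X_i}.
\label{main}
\end{equation}
The derivation has three steps. We compute the friction between cold media,
bound it at arbitrary temperature, and then bound the flow of air through
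the SB. The assumptions about the flow are listed at the third step.

Consider an ordinary atom of mass $M$ and a mirror atom of mass $M'$, with
reduced mass $\mu$ and relative speed $w$. The Born parameter
$\epsilon\alpha ZZ'/w$ is below $10^{-2}$ for the allowed $\epsilon$ and
the speeds of interest. For momentum transfer $q$ we therefore have
\begin{equation}
\frac{d\sigma}{d\Omega}=
\frac{4\mu^2\epsilon^2\alpha^2Z^2Z'^2}{q^4}\,\phi(q),
\qquad
\phi(q)=\left(\frac{q^2}{q^2+a^2}\,\frac{q^2}{q^2+a'^2}\right)^{2}.
\label{ds}
\end{equation}
Here $\phi$ describes the screening of each nucleus by its own electrons.
We use the Thomas--Fermi scale $a=Z^{1/3}/(0.885\,a_0)$, and likewise for
$a'$, where $a_0$ is the Bohr radius.\footnote{As in the earlier work, we
treat the atoms as separate scatterers, since the important values of $q$
exceed the inverse interatomic spacing. Energy transfer to electrons is at
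most of relative order $(\mu/Zm_e)(w/\alpha)^3$. This is about
$4\times10^{-4}$ at 11 km/s and $10^{-2}$ at 30 km/s, and we neglect it.}
Using $1-\cos\theta=q^2/(2\mu^2w^2)$ and
$d\Omega=2\pi q\,dq/(\mu^2w^2)$, the momentum transfer cross section is
\begin{equation}
\sigma_T=\frac{4\pi\epsilon^2\alpha^2Z^2Z'^2}{\mu^2w^4}\,L(w),
\qquad
L(w)=\int_0^{2\mu w}\phi(q)\,\frac{dq}{q}.
\end{equation}
Let the media have mass densities $\rho$ and $\rho'$. Write the relative
velocity of a pair of atoms as ${\bf w}={\bf u}+\boldsymbol{\xi}$, where
${\bf u}$ is the drift and $\boldsymbol{\xi}$ is the thermal part, which we
take to be isotropic. The force per unit volume is
$(\rho\rho'/MM')\langle\mu{\bf w}\,w\,\sigma_T\rangle
\equiv\rho\rho'\kappa\,{\bf u}$, so that
\begin{equation}
\kappa\,{\bf u}=K\left\langle\frac{{\bf w}\,L(w)}{w^3}\right\rangle ,
\qquad
K=\frac{4\pi\epsilon^2\alpha^2Z^2Z'^2}{MM'\mu}.
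\label{kappa}
\end{equation}
For $\boldsymbol{\xi}=0$ this is the usual nuclear stopping force
\cite{lss} with a reduced charge.

Both media heat up during entry, by amounts which are hard to compute. We
can avoid computing them by using the well-known analogy between Coulomb
friction and electrostatics in velocity space \cite{rosen}. The field
${\bf w}L(w)/w^3$ has divergence $\phi(2\mu w)/w^3$, and we need a
decreasing function which lies above this source. Since
$(q^2+a^2)(q^2+a'^2)\ge(q^2+aa')^2$, we have $\phi\le y^8/(1+y^2)^4$ with
$y=q/\sqrt{aa'}$. The maximum of $y^5/(1+y^2)^4$ is at $y^2=5/3$ and equals
$(2.416)^{-3}$. Hence
\begin{equation}
\phi(q)\le\min\left[1,\,(q/q_0)^3\right],
\qquad q_0=2.73\,(ZZ')^{1/6}/a_0 .
\label{q0}
\end{equation}
The source is thus at most $g(w)=\min(w_0^{-3},w^{-3})$, where
$w_0=q_0/2\mu$.

Now apply Gauss's law to Eq.~(\ref{kappa}) on a sphere of radius $u$ in the
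space of drift velocities. The averaged field is radial by isotropy, so
\begin{equation}
4\pi u^3\,\frac{\kappa}{K}\ \le\
\left\langle\int_{|{\bf w}-\boldsymbol{\xi}|<u}g(w)\,d^3w\right\rangle
\ \le\ \int_{w<u}g(w)\,d^3w\ \equiv\ 4\pi\bar L(u).
\label{gauss}
\end{equation}
The second inequality holds because displacing the ball exchanges points
with $w<u$ for an equal volume of points with $w\ge u$, where $g$ is no
larger. The function $\bar L$ is increasing, and for $u\ge w_0$ it is
\begin{equation}
\bar L(u)=\frac13+\ln\frac{2\mu u}{q_0}.
\end{equation}
We conclude that $\kappa\le K\bar L(u)/u^3$ at all
temperatures.\footnote{Little depends on the screening model. Suppose we
leave the mirror nucleus bare, and use for the air atom only the bound
$\min(1,q^2\langle r^2\rangle/6)$ on its screening factor. The mean square
electron radius in nitrogen is $\langle r^2\rangle\simeq1.7a_0^2$, so
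Eq.~(\ref{q0}) holds with $q_0\simeq1.9/a_0$. This lowers the thresholds on
$\epsilon$ found below by less than 15\%.}

For mixtures we sum over pairs of elements, weighted by their mass
fractions $x$ and $x'$. Define
\begin{equation}
X(v)=\frac{v^4}{4\sum xx'K\bar L(v)} .
\label{Xdef}
\end{equation}
Since $\bar L$ is increasing, our bound implies
\begin{equation}
\kappa\le\frac{v^4}{4X(v)\,u^3}\qquad\text{for } u\le v .
\label{kb}
\end{equation}
Eq.~(\ref{Xdef}) is Eq.~(\ref{X}) with
$\Lambda=\sum xx'Z^2Z'^2\bar L/(MM'\mu)$, the masses being in atomic mass
units. We take air to be 76\% nitrogen and 24\% oxygen. At 11 km/s this
gives $\Lambda=7.1$, $6.8$, $9.9$ and $14.5$ for mirror H, O, Si and Fe.
With $\ell=\ln(v/11\ {\rm km\,s^{-1}})$,
\begin{equation}
\Lambda_{\rm ice}=6.9+2.1\,\ell,\qquad
\Lambda_{\rm stone}=9.8+2.6\,\ell,\qquad
\Lambda_{\rm iron}=14.5+3.8\,\ell ,
\label{Lam}
\end{equation}
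where stone means 40\% O, 35\% Si and 25\% Fe. Iron has the largest
$\Lambda$ of the elements with $Z'\le26$.

At this point we can compare with the earlier estimates. A cold stream of
air obeys $du/ds=-\kappa$, where $s$ is the mirror column crossed. By
Eq.~(\ref{kb}) it needs a column of at least $X(v)$ to stop. For mirror ice
with $\epsilon=10^{-6}$ and $v=30$ km/s this is a distance of 15 cm,
whereas Ref.~\cite{foot} quotes about 1 cm and Ref.~\cite{fm} quotes 3 mm.
The main cause appears to be a mismatch of units. The cross sections in
those papers are written in the form which requires $e^2=\alpha$. With that
value their formulae give about 2 m and 0.6 m respectively. The quoted
numbers are recovered with $e^2=4\pi\alpha$, which overstates the cross
section by $(4\pi)^2\simeq158$. Their approximations to the reduced mass
and the logarithm offset part of this. Our normalization agrees with the
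recoil cross section given later in Ref.~\cite{foot03}.

We now turn to the flow. In the lower atmosphere the mean free path is
below a micron, so the air inside the SB is a fluid. We work in the rest
frame of the SB and make three assumptions:
\begin{itemize}
\item[(a)]
Along each line through the SB the flow is steady and one-dimensional, and
the mirror matter has a common velocity. The air crosses the body in about
$10^{-2}$ s, while external conditions change in about 1 s. The neglect of
sideways flow is exact at first order in $\Sigma/X$ for any shape, and is
an approximation when $\Sigma\sim X$.
\item[(b)]
In this frame the air gains no net energy from the mirror matter. This is
the case while the mirror temperature is below the kinetic energy of an air
atom, which is 9 eV at 11 km/s.
\item[(c)]
The flow starts out unshocked. That is, the SB does not arrive with a plug
of ordinary matter able to stop the air by ordinary
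collisions.\footnote{A pure mirror SB traps a few atoms in the
collisionless upper atmosphere. The following estimate indicates that they
do not grow into a plug. An incoming atom which strikes a trapped one
shares its energy $E$ with it roughly uniformly. The column needed to lose
that energy scales as $E^2$, and at full energy is about $X(M+M')/M$, which
is roughly $2X$ or more. Averaging over depth, each of the two atoms is
trapped again with probability at most about $\frac23(\Sigma/2X)^{1/2}$.
This is below $0.4$ when Eq.~(\ref{crit}) holds, so such collisions reduce
the trapped population.}
\end{itemize}
We do not need the equation of state of hot air. It is enough that the
enthalpy per unit mass obeys $h\ge\frac72P/\rho$. Equality holds for cool
diatomic air, and vibration, dissociation and ionization raise the ratio.
We neglect gravity and the enthalpy of the undisturbed air, both of which
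are effects of about 1\% or less.

The air enters with density $\rho_a$ and speed $v$, so the mass flux is
$j=\rho u=\rho_av$. Momentum balance gives $d(ju+P)/ds=-j\kappa$, or
\begin{equation}
u+\frac{P}{j}=v\,(1-\delta),\qquad
\delta(s)\equiv\frac1v\int_0^s\kappa\,ds .
\label{mom}
\end{equation}
The drag per unit area on the column $s$ is $\rho_av^2\delta(s)$.
Assumption (b) says that $h+u^2/2\le v^2/2$. Put $U=u/v$, and use
$P/\rho=uP/j$ with Eq.~(\ref{mom}). The energy inequality becomes
$7U(1-\delta-U)+U^2\le1$, that is,
\begin{equation}
\delta\ \ge\ D(U)\equiv1-\frac{1+6U^2}{7U}.
\label{D}
\end{equation}
As $U$ falls from 1 to $1/\sqrt6$, $D$ rises from zero to its maximum,
\begin{equation}
\delta_c=1-\frac{2\sqrt6}{7}\simeq0.300 .
\end{equation}
A continuous flow starting at $U=1$ therefore cannot reach $U=1/\sqrt6$
while $\delta<\delta_c$. In that range $U\ge U_+(\delta)$, where $U_+$ is
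the inverse of $D$ on $[1/\sqrt6,1]$. Such a flow is supersonic, because
the squared sound speed is at most $\frac75P/\rho\le(v^2-u^2)/5<u^2$. No
disturbance can then move upstream to form a bow shock. The end of this
branch is the analogue of frictional choking in a pipe \cite{shapiro}.

From Eq.~(\ref{kb}) we now have $d\delta/ds\le1/(4XU_+^3)$, with $X=X(v)$.
Integrating,
\begin{equation}
\frac{s}{4X}\ \ge\ G(\delta)\equiv\int_0^\delta U_+^3\,d\delta ,
\qquad
G(\delta_c)=\int_{1/\sqrt6}^{1}
\left(\frac67-\frac{1}{7U^2}\right)U^3\,dU=\frac{25}{168}.
\label{G}
\end{equation}
So the flow cannot choke within a column $s<\frac{25}{42}X$. Furthermore
$G$ is concave, since $U_+$ is decreasing, and hence
$G(\delta)\ge\delta\,G(\delta_c)/\delta_c$. It follows that
\begin{equation}
\delta(s)\le C\,\frac{s}{4X}\quad\text{for } s<\frac{25}{42}X,
\qquad C=\frac{168}{25}\,\delta_c\simeq2.02 .
\label{db}
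\end{equation}
Below the choking threshold, the slowing, compression and heating of the
air together can little more than double the first order bound $s/4X$.

The drag on each line is thus at most $C\rho_av^2/4X$ per unit mirror mass.
Since $dX_a=\rho_av\,dt$, the speed of the SB obeys
\begin{equation}
-\frac{dv^4}{dX_a}\ \le\ C\,\frac{v^4}{X(v)}\ \le\ C\,\frac{v_i^4}{X_i},
\end{equation}
where the last step again uses the fact that $\bar L$ is increasing.
Integration gives Eq.~(\ref{main}), for as long as the flow is unchoked. It
also gives $X(v)\ge X_i(v/v_i)^4\ge X_i-CX_a$. The flow therefore stays
unchoked to the ground if $\Sigma<\frac{25}{42}(X_i-CX_a)$. Since
$\frac{25}{42}C=4\delta_c\simeq1.20$, this is Eq.~(\ref{crit}), and the
derivation is complete.

For applications it is convenient to write Eq.~(\ref{crit}) as
$|\epsilon|<\epsilon_*$, where
\begin{equation}
\epsilon_*=10^{-9}\left(\frac{v_i}{11\ {\rm km/s}}\right)^{2}
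\left[\frac{1.49\times10^{6}\ {\rm g/cm^2}}
{\Lambda(v_i)\,(\Sigma+1.20X_a)}\right]^{1/2}.
\label{eps}
\end{equation}
We take $X_a=2070\ {\rm g/cm^2}$, which covers all trajectories at least
$30^\circ$ above the horizon. A sphere of kinetic energy $E$ has central
column
\begin{equation}
\Sigma_0=\left(\frac{12E\rho'^2}{\pi v_i^2}\right)^{1/3}
=1.38\times10^4\ \frac{\rm g}{\rm cm^2}
\left(\frac{E}{20\ {\rm Mt}}\right)^{1/3}
\left(\frac{11\ {\rm km/s}}{v_i}\,
\frac{\rho'}{1\ {\rm g/cm^3}}\right)^{2/3}.
\end{equation}
The resulting thresholds are given in Table~\ref{tab}. They are lowest for
iron at the minimum entry speed, 11 km/s.

\begin{table}[t]
\centering
\begin{tabular}{lc|ccc|ccc}
\hline
 & $\rho'$ & \multicolumn{3}{c|}{$E=20$ Mt}
 & \multicolumn{3}{c}{diameter 5 m}\\
 & (g/cm$^3$) & $v_i=11$ & 15 & 30 & $v_i=11$ & 15 & 30\\
\hline
mirror ice   & 1.0 & 3.6 & 7.0 & 30 & 8.5 & 15  & 55\\
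mirror stone & 3.5 & 2.1 & 4.1 & 18 & 5.9 & 10  & 39\\
mirror iron  & 7.9 & 1.3 & 2.6 & 12 & 4.0 & 7.1 & 26\\
\hline
\end{tabular}
\caption{The threshold $\epsilon_*$ of Eq.~(\ref{eps}) in units of
$10^{-9}$, rounded down. Entry speeds are in km/s.}
\label{tab}
\end{table}

Let us apply this to Tunguska. The explosion released 10--20 Mt at a height
of 5--10 km and left no crater \cite{tung}. We will use only two facts. The
energy dissipated at the site was at most about 20 Mt, and most of it was
dissipated in the air. Suppose that $|\epsilon|$ is below the 20 Mt
threshold for the composition and speed in question. A roughly spherical SB
of any mass then falls into one of two cases.

In the first case it violates Eq.~(\ref{crit}). It must then be larger than
the 20 Mt sphere, and so more energetic. Its column is comparable to $X_i$
or greater, so if the air does not stop it the ground does, within several
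diameters. More than 20 Mt is then dissipated at the site. The least energy
of such a body rises roughly as $\epsilon^{-6}$. Even for iron at 11 km/s
it is 120 Mt at $|\epsilon|=10^{-9}$, about 1000 Mt at $7\times10^{-10}$,
and about $2\times10^{5}$ Mt at $3\times10^{-10}$.

In the second case the SB satisfies Eq.~(\ref{crit}). By Eq.~(\ref{main})
the fraction of its kinetic energy lost in the air is
\begin{equation}
\beta\ \le\ 1-\left(1-2.02\,\frac{X_a}{X_i}\right)^{1/2}
\ \le\ 1-\left(\frac{\Sigma_0}{\Sigma_0+1.20X_a}\right)^{1/2},
\label{beta}
\end{equation}
with $\Sigma_0$ evaluated at 20 Mt. The last expression is below $0.22$ for
all three materials at speeds up to 70 km/s. The middle one gives, for
every composition and speed,
\begin{equation}
\beta<2.1\%\ \ \text{for}\ \ |\epsilon|<1.3\times10^{-9},
\qquad
\beta<0.6\%\ \ \text{for}\ \ |\epsilon|<7\times10^{-10}.
\end{equation}
These numbers do not depend on whether the SB melts or breaks up. An
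ordinary meteoroid bursts because break-up enlarges its cross-sectional
area, but Eq.~(\ref{db}) limits the drag per unit mass.

One might still hope that a very heavy SB could supply the explosion from a
small fraction of its energy, and carry the rest harmlessly into the Earth.
This fails because rock brakes the SB about as well as air does, gram for
gram, and the top kilometre of rock holds 260 times the column of the
atmosphere. At first order the ratio of the two energy deposits is
therefore about 260, whatever $\epsilon$ is. The same is true of the part
which appears as ordinary heat. By Eq.~(\ref{ds}) the recoil energy given
to a gram of ordinary matter is proportional to $(Z/M)^2L$, which is nearly
equal for nitrogen, oxygen and silicon.

A rough estimate shows that higher order effects cannot remove so large a
factor. Suppose that the ground has taken less energy than the air by the
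time the whole SB is a kilometre down. Then $v^2\ge0.72\,v_f^2$ throughout,
since $\beta<0.22$. A line of mirror column $s$ loses energy $v^2\delta$
per unit area and per unit column of the medium. Put
$\tau=s/4X(v_f)$, which is below $0.15$. In the air,
$v^2\delta\le2.02\,v_f^2\tau$. In rock the first order value of $\delta$
exceeds $\tau/3$, because $K\bar L$ is larger than in air,
$L\gtrsim0.7\bar L$, and the available heat lowers $\kappa$ by less than
half. The first order value can be trusted until the rock has been given a
few per cent of the speed $v$, say $\delta=0.03$. So in rock
$v^2\delta\gtrsim0.72\,v_f^2\min(\tau/3,\,0.03)\ge0.14\,v_f^2\tau$. The
ground then takes at least $260\times0.14/2.02\simeq18$ times as much
energy as the air, contrary to what we supposed.

Neither case resembles Tunguska, so the mirror interpretation requires
\begin{equation}
|\epsilon|\gtrsim1.3\times10^{-9}.
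\label{final}
\end{equation}
The slow icy body considered in Refs.~\cite{fy,fm} requires
$|\epsilon|\gtrsim3.6\times10^{-9}$, and any body at 30 km/s requires
$|\epsilon|\gtrsim1.2\times10^{-8}$. Eq.~(\ref{final}) is insensitive to
the inputs. A trajectory only $10^\circ$ above the horizon changes it by
4\%. Elongating the SB by a factor $k$ lowers it by at most $k^{1/3}$.
Allowing 200 Mt, in case most of the energy escaped as mirror radiation,
lowers it to $0.9\times10^{-9}$. Nor is assumption (a) delicate at the
cosmological limits. The 20 Mt iron sphere has $\Sigma_0/X_i\le0.16$ for
$|\epsilon|=7\times10^{-10}$ and $\Sigma_0/X_i\le0.03$ for
$3\times10^{-10}$, against a choking threshold of at least $0.59$.

The smaller events are constrained more strongly. They were attributed to
bodies up to about 5 m across which had lost their cosmic speed in the air
\cite{fm}. The 1994 Spanish fireball, for example, was reported to move at
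1--3 km/s \cite{docobo}. If $|\epsilon|<\epsilon_*$, then
Eqs.~(\ref{crit}) and (\ref{main}) give
\begin{equation}
v_f\ \ge\ v_i\left(\frac{\Sigma}{\Sigma+1.20X_a}\right)^{1/4}
>7\ {\rm km/s},
\end{equation}
where $\Sigma$ is the column of the 5 m sphere. This covers all smaller
bodies too, since $\Sigma$ need only be an upper bound. Slow fireballs
therefore require $|\epsilon|\gtrsim4\times10^{-9}$ even for iron. This is
four times the threshold adopted in Ref.~\cite{fm}, and it exceeds all the
cosmological limits listed above.

The proposal to dig for mirror matter \cite{foot,mf} is affected in the
same way. The depth of centimetres assumed arrival at less than 1 km/s,
whereas for $|\epsilon|\le10^{-9}$ these bodies keep more than 99\% of
their entry speed. The shortest range is that of mirror iron at 11 km/s,
for which $\Lambda\simeq17$ in silica and
$X\gtrsim1.5\times10^5\ {\rm g/cm^2}$. Following the first order slowing of
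a 5 m body until $\delta=0.03$ already gives a path of about 400 m in rock.
The path grows as $\epsilon^{-2}$ or faster for smaller mixing. Surface
samples from the reported sites would not test the hypothesis.

Finally, we should say what has not been excluded. Our argument gives no
bound once the flow has choked. If the weaker cosmological limits of
Ref.~\cite{review} are used, Table~\ref{tab} leaves room for a slow, dense
Tunguska body, although choking is only a necessary condition for an
airburst. The laboratory limit alone leaves more room, and an
orthopositronium search reaching $10^{-9}$, as projected in
Ref.~\cite{vigo}, would test all of it without cosmological input. We have
also not treated models with broken mirror symmetry, or bodies carrying
enough ordinary matter to stop the air by themselves \cite{foot03}. For
pure mirror matter with exact parity and $|\epsilon|$ below about
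$10^{-9}$, the atmosphere is nearly transparent and cannot stop a body of
Tunguska size.

\begin{thebibliography}{99}

\bibitem{mirror}
T.~D.~Lee and C.~N.~Yang, Phys. Rev. 104, 254 (1956);
I.~Kobzarev, L.~Okun and I.~Pomeranchuk, Sov. J. Nucl. Phys. 3, 837 (1966);
R.~Foot, H.~Lew and R.~R.~Volkas, Phys. Lett. B272, 67 (1991).

\bibitem{mixing}
B.~Holdom, Phys. Lett. B166, 196 (1986);
S.~L.~Glashow, Phys. Lett. B167, 35 (1986).

\bibitem{vallery}
R.~S.~Vallery, P.~W.~Zitzewitz and D.~W.~Gidley,
Phys. Rev. Lett. 90, 203402 (2003).

\bibitem{vigo}
C.~Vigo et al., arXiv:1905.09128.

\bibitem{bl}
Z.~Berezhiani and A.~Lepidi, Phys. Lett. B681, 276 (2009)
[arXiv:0810.1317].

\bibitem{gh}
S.~Goldstein and J.~C.~Hill, arXiv:2603.13226.

\bibitem{review}
R.~Foot, Int. J. Mod. Phys. A29, 1430013 (2014) [arXiv:1401.3965];
see also P.~Ciarcelluti and R.~Foot, Phys. Lett. B679, 278 (2009).

\bibitem{foot}
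R.~Foot, Acta Phys. Polon. B32, 3133 (2001) [hep-ph/0107132].

\bibitem{fy}
R.~Foot and T.~L.~Yoon, Acta Phys. Polon. B33, 1979 (2002)
[astro-ph/0203152].

\bibitem{fm}
R.~Foot and S.~Mitra, Astropart. Phys. 19, 739 (2003) [astro-ph/0211067].

\bibitem{mf}
S.~Mitra and R.~Foot, Phys. Lett. B558, 9 (2003) [astro-ph/0301229].

\bibitem{lss}
J.~Lindhard, M.~Scharff and H.~E.~Schi{\o}tt,
Mat. Fys. Medd. Dan. Vid. Selsk. 33, no.~14 (1963).

\bibitem{rosen}
M.~N.~Rosenbluth, W.~M.~MacDonald and D.~L.~Judd, Phys. Rev. 107, 1 (1957);
S.~Chandrasekhar, Astrophys. J. 97, 255 (1943).

\bibitem{foot03}
R.~Foot, astro-ph/0309330.

\bibitem{shapiro}
A.~H.~Shapiro, \emph{The Dynamics and Thermodynamics of Compressible Fluid
Flow}, Vol.~1 (Ronald Press, 1953).

\bibitem{tung}
A.~Ben-Menahem, Phys. Earth Planet. Inter. 11, 1 (1975);
C.~F.~Chyba, P.~J.~Thomas and K.~J.~Zahnle, Nature 361, 40 (1993);
N.~V.~Vasilyev, Planet. Space Sci. 46, 129 (1998).

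\bibitem{docobo}
J.~A.~Docobo et al., Meteorit. Planet. Sci. 33, 57 (1998).

\end{thebibliography}
\end{document}
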